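\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{On the fields of realisation of the Weil representation of a dual pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
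Let $F$ be a non-archimedean local field of characteristic not $2$ and residual characteristic $p$. We compute the character field of the Weil representation of every irreducible dual pair of type I over $F$, for every choice of splitting characters. We then list all its fields of realisation, for every pair but one. Outside an explicit list of small pairs, they are the extensions of the character field that split the quaternion algebra ramified at $p$ and $\infty$. We also compute the effect of the local theta correspondence on Brauer classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Dipendra Prasad asked for a model of the Weil representation over a number field. Such models are now known, and Trias \cite{Tr} has found fields of realisation of minimal degree for the even and odd parts. He leaves open whether the field becomes smaller on restriction to a dual pair, and how it is affected by the choice of splittings. These two questions are the subject of this paper.

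Let $F$ be a non-archimedean local field of characteristic not $2$ and residual cardinality $q=p^f$. Let $D$ be $F$, a quadratic field extension $E$, or the quaternion division algebra. Let $Z$ be its centre, with norm $Nz=z\bar z$. Let $V$ be a hermitian and $W$ a skew-hermitian space over $D$, both non-zero, and put $\W=V\otimes_DW$. In the quaternionic case we assume $\dim W\geq2$, since otherwise $U(V)$ and $U(W)$ are not mutual centralisers.

Let $\omega$ be the Weil representation of the double cover $\Mp(\W)$ attached to a character $\psi$, pulled back to $\tU(V)\times\tU(W)$. To allow for all splittings we study
$$\rho=\omega\otimes\xi,$$
where $\xi$ is any smooth character. In the quaternionic case there are no splitting characters to choose, and we require $\xi^2=1$.

For $\sigma\in\Aut(\C)$ define $\kappa(\sigma)\in F^\times$ by $\sigma(\psi(t))=\psi(\kappa(\sigma)t)$. For $a\in NZ^\times$ define a quadratic character $\epsilon_a$ of $U(V)\times U(W)$ as follows. It is trivial if $Z=F$. If $Z=E$, then $\epsilon_a(g)=(a,Nx)_F$, where $\det_E(g|\W)=x/\bar x$. Let $B_p$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $\HH$ denote a hyperbolic plane.

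\begin{theorem}[Character fields and realisation fields]\label{A}\
\begin{enumerate}[\upshape a)]
\item The character field $k_\rho$ of $\rho$ is the fixed field of
$$\{\sigma\in\Aut(\C)\mid \kappa(\sigma)\in NZ^\times\text{ and }\sigma\xi=\xi\,\epsilon_{\kappa(\sigma)}\}.$$
For $p\neq2$, it is $\Q(\xi)$ if $D$ is the unramified quadratic extension, and $\Q(\sqrt{q^*},\xi)$ otherwise, where $q^*=(-1)^{(q-1)/2}q$.
\item Every subfield of $\C$ that contains $k_\rho$ and splits $B_p$ is a field of realisation of $\rho$.
\item Exclude the quaternionic pair $(\HH,\HH)$. Then $K\subseteq\C$ is a field of realisation if and only if it contains $k_\rho$ and satisfies the condition below, where $n$ is the number of $2$-power roots of unity in $F$.
\end{enumerate}
\begin{center}\upshape\begin{tabular}{|l|c|}\hline
dual pair & condition on $K$\\\hline
$U(1)\times U(1)$ & \\
$U(2)\times U(2)$, both isotropic or both anisotropic & none\\
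both groups compact and $p\neq2$ & \\\hline
$O(1,1)\times\Sp(W)$ & $K(\zeta_n+\zeta_n^{-1})$ splits $B_p$\\\hline
all other pairs & $K$ splits $B_p$\\\hline
\end{tabular}\end{center}
\end{theorem}

A number field splits $B_p$ exactly when all its local degrees above $p$ and $\infty$ are even. For example, let $F=\Q_p$ with $p\equiv1\bmod4$. The Weil representation of $\Mp(\W)$ then needs a field of degree at least $4$. Its restriction to a unitary pair with $E/F$ unramified is realised over $\Q(\sqrt{-p})$, and it is realised over $\Q$ exactly for the pairs in the first box of the table.

An irreducible representation $\pi$ has a Brauer class $[\pi]$, which determines its fields of realisation. In Definition \ref{odd} we call certain quotients of $\rho$ \emph{odd}. This property depends only on the central character. When $Z=F$, the word may be read in the next theorem as ``quotient of the space of odd functions''.

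\begin{theorem}[Brauer classes of theta lifts]\label{B}
Let $\tau=\pi_1\otimes\pi_2$ be an irreducible quotient of $\rho$. Then $k_\rho\Q(\pi_1)=k_\rho\Q(\pi_2)$, and in the Brauer group of this field
$$[\pi_1]+[\pi_2]=\begin{cases}[B_p]&\text{if $\tau$ is odd,}\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

The earlier results concern the whole symplectic group, that is, the pair $(O(1),\Sp(W))$. Gross \cite[\S13]{Gr} treats finite fields. Cliff and McNeilly \cite{CM} realise the local Weil representation over $\Q(\sqrt p,\sqrt{-p})$ for odd $p$. Trias \cite{Tr} obtains the character fields and Schur indices for all $p$, as well as the Galois equivariance of theta lifts. For this pair, our theorems give back his fields of realisation in the local case. The algebra $B_p$ already appears in \cite{Gr,Tr}, and the idea of correcting the Galois action by a similitude comes from \cite{CM,Tr}. The link between characters of compact subgroups and the moment map goes back to Howe and Waldspurger \cite{Wa}. Comparisons in the spirit of Theorem \ref{B} are known for division algebras and their Langlands parameters \cite{PR,Su,Xu}.

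We fall short of a full classification in one case. For the quaternionic pair $(\HH,\HH)$ we prove Theorem \ref{A}\,a), b) and Theorem \ref{B}, but we do not decide whether there are further fields of realisation. We do not consider finite or archimedean $F$, modular coefficients, or pairs of type II, for which $\omega$ is a twisted permutation representation.

\subsection*{Content of the paper}
The first two sections collect facts about rationality and the Weil representation. The third computes the character field. The fourth carries out the descent and proves Theorems \ref{A}\,b) and \ref{B}. The fifth treats the first two boxes of the table. The last three sections prove that the obstruction is present for all other pairs.

\section*{Notations}

Representations are smooth and complex. Let $L$ be the field generated by the values of $\psi$ and let $\Delta$ be the image of $\kappa$. Thus $(L,\Delta)$ is $(\Q(\zeta_{p^\infty}),\mathbb Z_p^\times)$ or $(\Q(\zeta_p),\mathbb F_p^\times)$. Let $\varpi$ be a uniformiser of $F$. We write $E=F(\delta)$ with $\delta^2=d\in F$, and $\eta_E=(d,\cdot)_F$. The group of elements of norm one in $Z$ is $Z^1$. The character $\xi=\xi_1\otimes\xi_2$ has finite order, since our groups have compact abelianisation.

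A space is \emph{split} if it is a sum of hyperbolic planes. We use the classification of hermitian spaces \cite[Ch.~10]{Sch}. In particular, skew-hermitian quaternionic spaces are classified by dimension and discriminant, and the only restriction is that a line has non-trivial discriminant. A representation of $\tU(V)$ \emph{occurs with} $W$ if it is a quotient of $\omega=\omega_{V,W}$.

\part{Generalities}

\section{Rationality}

\subsection{} The character field $\Q(\pi)$ of a representation $\pi$ is the fixed field of $\{\sigma\mid{}^\sigma\pi\simeq\pi\}$. It lies in every field of realisation. We put $K(\pi)=K\Q(\pi)$.

Suppose $\pi$ is irreducible admissible and $K\supseteq\Q(\pi)$. On a non-zero space of vectors fixed by a compact open subgroup, the $K$-valued Hecke operators span a central simple $K$-algebra. Its class $[\pi]\in\Br(K)$ vanishes if and only if $\pi$ is realisable over $K$. This class is additive in external tensor products and changes sign under duality. It is unchanged by automorphisms of the group and by $K$-valued twists.

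\begin{lem}\label{quot}
If $\pi$ is realisable over $K$, and $\tau$ is irreducible with $\dim\Hom(\pi,\tau)=1$, then $\tau$ is realisable over $K(\tau)$.
\end{lem}
\begin{proof}
A $K$-form defines a semilinear action of $\Aut(\C/K(\tau))$ on $\pi$. This action preserves the kernel of $\pi\to\tau$, which is therefore defined over $K(\tau)$.
\end{proof}

\subsection{}\label{desc} Suppose a $\bar K$-form of $\pi$ carries a smooth projective semilinear action of $\Gal(\bar K/K)$ commuting with the group. Its cocycle defines a class $\beta\in\Br(K)$. If $\beta=0$, we can rescale the action and descend $\pi$ to $K$. If $\pi$ is irreducible admissible, then $[\pi]=\pm\beta$.

\section{Preliminaries on the Weil representation}

\subsection{} Fix a polarisation $\W=\mathbb X\oplus\mathbb Y$. The Heisenberg group acts on $S=\Cc(\mathbb Y)$ by
$$h(x+y,t)f(y')=\psi\big(t+\langle y',x\rangle+\tfrac12\langle y,x\rangle\big)f(y'+y).$$
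The linear operators that normalise $h$ through $\Sp(\W)$ form a group whose derived group is $\Mp(\W)$.

Let $\sigma\in\Aut(\C)$ act on the values of functions. Then $\sigma h(x+y,t)\sigma^{-1}=h(\kappa(\sigma)x+y,\kappa(\sigma)t)$. Hence $\sigma$ normalises $\Mp(\W)$. It centralises $\Mp(\W)$ if $\kappa(\sigma)=1$, because $\Sp(\W)$ is perfect. So $\mathcal M=\Mp(\W)\rtimes\Aut(\C)$ acts on $S$. Each $r\in\mathcal M$ is $\sigma_r$-linear for some $\sigma_r$, and induces a similitude $\bar r$ of $\W$ with factor $\kappa(\sigma_r)$.

Let $\gamma$ be the Weil index, and put $\Omega_b=\gamma(b)\gamma(1)^{-1}|b|^{-1/2}$. This is a ratio of Gauss integrals, so
\begin{equation}\label{Om}\sigma(\Omega_b)=(\kappa(\sigma),b)_F\,\Omega_b.\end{equation}
The lifts of $m\in GL(\mathbb Y)$ act by $f\mapsto\pm\Omega_{\det m}f(m^{-1}\,\cdot)$. In particular, if $\dim_F\W=2s$, the lifts of $-1$ have square $(-1,-1)_F^s$. By \cite[Theorem 1C]{Th}, the character of the Weil representation is locally constant where $g-1$ is invertible, and there
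\begin{equation}\label{char}\Theta(\tilde g)=\pm\Omega_b\neq0,\qquad b=(-1)^s\det(g-1).\end{equation}

\begin{lem}\label{eps}
Let $r\in\mathcal M$ with $\bar r\in Z^\times$, and put $a=\kappa(\sigma_r)=N\bar r$. Then $r\tilde gr^{-1}=\epsilon_a(g)\tilde g$ for $g\in U(V)U(W)$. If $p\neq2$, then $\epsilon_a=1$.
\end{lem}
\begin{proof}
If $Z=F$, conjugation by $r$ is trivial on $\Sp(\W)$, hence on $\Mp(\W)$. If $Z=E$, it multiplies $\tilde g$ by a sign, which is a character of the unitary group of $\W$. We have $\Theta(r\tilde gr^{-1})=\sigma_r\Theta(\tilde g)$. So on a dense set this sign is $(a,b)_F$, with $b$ as in \eqref{char}. The element $x=\delta^s\det_E(g-1)$ satisfies $x/\bar x=\det_Eg$ and $Nx=d^sb$, and $(a,d)_F=1$. This gives the formula. If $p\neq2$, either the unit $a$ is a square, or $E/F$ is unramified and $Nx$ has even valuation.
\end{proof}

An element $\sigma$ has a lift $r$ with $\bar r\in Z^\times$ if and only if $\kappa(\sigma)\in NZ^\times$. This lift commutes with $\rho$ if and only if $\sigma\xi=\xi\epsilon_{\kappa(\sigma)}$.

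\subsection{} We use the following results.

\begin{enumerate}
\item[(H)] \emph{Howe duality} \cite{Wa,GT,GS}. The irreducible quotients $\pi_1\otimes\pi_2$ of $\omega$ have multiplicity one, and each factor determines the other.
\item[(K)] \emph{Cuspidal supports} \cite{Ku1}, \cite[Ch.~3]{MVW}. Let $D=E$, with splitting characters fixed along Witt towers. The big theta lifts of a cuspidal representation are irreducible or zero, and exactly one in each tower is non-zero and cuspidal. If $\pi_1$ and $\pi_2$ correspond, so do the representations of unitary groups in their cuspidal supports.
\item[(S)] \emph{Splittings} \cite{Ku2}. Suppose $D$ is quaternionic, or $V$ is not quadratic and $\dim W$ is even. Then Kudla's splitting of $U(V)$, with trivial splitting character, takes values in $\Mp(\W)$. Indeed, for split $V$ the group is generated by a perfect subgroup and the Siegel Levi, whose elements have square determinant on $\mathbb Y$. The general splitting is a restriction of this one.
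\item[(C)] \emph{Conservation} \cite{SZ}, used only for $p=2$. Let $V$ be symplectic, unitary or quaternionic hermitian, and put $e=4$, $2$ or $3$ respectively. Take two Witt towers that differ by the anisotropic space of dimension $e$, with the same splitting character. The dimensions of first occurrence of an irreducible representation in these towers add up to $2\dim V+e$.
\end{enumerate}
In these statements and in auxiliary arguments, the roles of $V$ and $W$ may be exchanged, and spaces of any dimension are allowed.

\subsection{}\label{jac} Suppose $W=\HH^m$. We can take $S=\Cc(V^m)$, on which $U(V)\times GL_m(D)$ acts linearly up to a character. The twisted coinvariants under the Siegel unipotent radical are the spaces $\Cc(O_T)$, where $O_T\subseteq V^m$ is the set of tuples with Gram matrix $T$. If $m=1$ and $V$ is anisotropic, then $O_0=\{0\}$. In that case the lift of a non-trivial representation of $U(V)$ is cuspidal.

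\part{Galois descent for dual pairs}

\section{The character field}

In this section $\sigma$ satisfies ${}^\sigma\rho\simeq\rho$, and $a=\kappa(\sigma)$.

\subsection{} Let $\mathfrak g=\mathfrak u(V)\oplus\mathfrak u(W)$. Define $\mu:\W\to\mathfrak g^*$ by $\mu(w)(X_1,X_2)=\frac12\langle(X_1+X_2)w,w\rangle$. Fix a lattice $\Lambda_0\subset\W$ with $\psi(\frac12\langle\Lambda_0,\Lambda_0\rangle)=1$. Let $\mathfrak a\subset\mathfrak g$ be the lattice of pairs whose components preserve $\Lambda_0$. We denote $\psi$-dual lattices by $\perp$.

For large $j$, the Cayley transform $c(X_i)=(1+X_i/2)(1-X_i/2)^{-1}$ maps $\varpi^j\mathfrak a$ onto a compact open subgroup $\Gamma_j$ of $U(V)\times U(W)$, preserving Haar measure. We lift $\Gamma_j$ so that it fixes the finite-dimensional space $S^{\Lambda_0}$ pointwise and $\xi$ is trivial on it. There is a constant $e$ such that $\theta_\lambda(c(X))=\psi(\lambda(X))$ is a character of $\Gamma_j$ for all $\lambda\in\varpi^{e-2j}\mathfrak a^\perp$.

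\begin{lem}\label{kir}
For large $j$, the multiplicity of $\theta_\lambda$ in $S$ is the volume of $\mu^{-1}(\lambda+\varpi^{-j}\mathfrak a^\perp)$.
\end{lem}
\begin{proof}
Give $\Lambda_0^\perp$ the volume $\dim S^{\Lambda_0}$. Let $\Pi$ be the projector onto $S^{\Lambda_0}$, so that $\tr(h(v)\Pi)=\dim S^{\Lambda_0}\cdot1_{\Lambda_0}(v)$. For $\Lambda=\varpi^i\Lambda_0$ with $i\geq0$, the projector onto $S^\Lambda$ is the sum of the $h(w)\Pi h(-w)$ over $w\in\Lambda^\perp/\Lambda_0^\perp$. For $g\in\Gamma_j$ we have
$$\tr\big(g\,h(w)\Pi h(-w)\big)=\psi(\tfrac12\langle gw,w\rangle)\tr(h(gw-w)\Pi)=\int_{w+\Lambda_0^\perp}\psi(\tfrac12\langle gv,v\rangle)\,dv.$$
The second equality holds because the phase is affine on this coset, with linear part $\langle\frac12(1+g^{-1})(g-1)w,\cdot\rangle$, and $\frac12(1+g^{-1})$ is an automorphism of $\Lambda_0$.

Write $g=c(X_1)c(X_2)$. Put $u=(1-X_1/2)(1-X_2/2)$ and $b=1+X_1X_2/4$. If $v=uv'$, then $\langle gv,v\rangle=\langle b(X_1+X_2)v',v'\rangle$. The operator $b^{1/2}$ is self-adjoint and commutes with the $X_i$. Both $u$ and $b^{1/2}$ are automorphisms of $\Lambda^\perp$. After these two substitutions,
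$$\tr(g\,|\,S^\Lambda)=\int_{\Lambda^\perp}\psi\big(\mu(w)(X_1,X_2)\big)\,dw.$$
Now average against $\theta_\lambda^{-1}$ and let $i$ tend to infinity.
\end{proof}

The set of characters of $\Gamma_j$ that occur in $\rho$ is stable under $\sigma$, and $\sigma\theta_\lambda=\theta_{a\lambda}$. Given $w$, apply this to $\lambda=\mu(\varpi^{j_0-j}w)$, for a fixed large $j_0$. We find $a\mu(w)\in\mu(\W)+\varpi^{j-2j_0}\mathfrak a^\perp$ for all large $j$. Hence
\begin{equation}\label{clos}a\mu(\W)\subseteq\overline{\mu(\W)}.\end{equation}

\begin{prop}\label{norm}
We have $a\in NZ^\times$.
\end{prop}
\begin{proof}
Identify $\W$ with $\Hom_D(V,W)$. Up to fixed scalars, $\mu(w)=(w^*w,ww^*)$. Choose non-degenerate subspaces $V_1\subseteq V$ and $W_1\subseteq W$. They are lines if $D\neq F$, and planes with $V_1$ anisotropic if $D=F$. Let $w$ be an isomorphism $V_1\to W_1$, extended by zero on $V_1^\perp$. Put $X_1=w^*w$ and $X_2=ww^*$. Then $E'=F[X_1|_{V_1}]$ is a quadratic field, and it is its own centraliser in $\End_D(V_1)$. We claim that $a\in NE'^\times$.

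The $X_i$ are semisimple, with centralisers $FX_1\oplus\mathfrak u(V_1^\perp)$ and $FX_2\oplus\mathfrak u(W_1^\perp)$. So every element near $aX_i$ is conjugate to an element of this centraliser that is near $aX_i$. By \eqref{clos} there is therefore a $w'$ with
$$\mu(w')=(t_1X_1+X_1',\ t_2X_2+X_2'),$$
where the $t_i$ are close to $a$ and the $X_i'$ are small and supported on the complements. The map $w'$ intertwines these two operators, so it sends $V_1$ to $W_1$ and $V_1^\perp$ to $W_1^\perp$. Write $w'|_{V_1}=wz$. Then $z^*X_1z=t_1X_1$ and $zz^*=t_2$ on $V_1$. Thus $z^{-1}X_1z=(t_1/t_2)X_1$. The ratio $t_1/t_2$ is $\pm1$ and is close to $1$, so $z\in E'$ and $Nz=t_2$. The claim follows because $NE'^\times$ is open.

This settles the unitary case. In the quaternionic case, $E'$ is given by the discriminant of $W_1$. For $D=F$, it is given by the discriminant of $V_1$. Unless $V$ is quadratic of dimension at most $2$, all quadratic extensions but at most one arise in this way. Hence $a$ is a square.

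Let $(V,Q)$ be quadratic of dimension at most $2$. Take $T=\mathrm{diag}(t,0,\dots,0)$ with $t\neq0$ in \S\ref{jac}. Then $O_T$ is the sphere $O_t=\{Q(v)=t\}$. We obtain isomorphisms $\Cc(O_{t/a})\otimes\eta\simeq\Cc(O_t)$ of $O(V)$-modules, for a character $\eta$ independent of $t$. In dimension $1$, this shows that $a$ is a square.

In dimension $2$, a character is a quotient of $\Cc(O_t)$ if and only if it kills the reflection fixing $v\in O_t$. So $\eta$ kills all reflections and is trivial. Next, the reflections fixing $v\in O_t$ and $v'\in O_{t/a}$ are killed by the same characters. They therefore have the same spinor norm, which means that $a$ is a square.
\end{proof}

\subsection{} By Lemma \ref{eps}, we now have $\omega\otimes\xi'\simeq\omega$, where $\xi'=\epsilon_a\cdot\sigma\xi/\xi$ is a character of $U(V)\times U(W)$. It is trivial in the quaternionic case.

\begin{prop}\label{twist}
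If $D$ is commutative and $\omega\otimes\xi'\simeq\omega$, then $\xi'=1$.
\end{prop}
\begin{proof}
Suppose first that one space is split, say $W=\HH^m$. Let $v\in V$ be anisotropic. Choose a non-degenerate $P\subseteq v^\perp$ of dimension $\min(m,\dim V-1)$, and let $T$ be its Gram matrix, completed by zeros. By Witt's theorem, $O_T=U(V)/U(P^\perp)$. The trivial character is a quotient of $\Cc(O_T)$, hence so is $\xi_1'$. Thus $\xi_1'$ is trivial on $U(P^\perp)$. As $v$ varies these subgroups generate $U(V)$, so $\xi_1'=1$.

If $W$ is symplectic we are done. Otherwise $\xi_2'$ factors through the determinant, and it is a quotient of $\Cc(O_0)$. The group $U(V)\times GL_m(E)$ has finitely many orbits on $O_0$. So on some stabiliser $\xi_2'$ equals a modulus character, and it is trivial there because it has finite order. Each stabiliser projects onto a parabolic subgroup of $GL_m(E)$, on which the determinant of $U(W)$ is surjective. Hence $\xi_2'=1$.

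Suppose now that $D=E$ and that the anisotropic kernels $V_0$ and $W_0$ are non-zero. Let $\pi_1^0\otimes\pi_2^0$ be a constituent of $\omega_0=\omega_{V_0,W_0}$. Lift $\pi_1^0$ to $\pi_2$ on $U(W)$, and then lift $\pi_2$ to $\pi_1$ on $U(V)$. By (K), $\pi_i^0$ appears in the cuspidal support of $\pi_i$. Apply (K) to the twist of $\pi_1\otimes\pi_2$ by $\xi'$. We find that the constituents of $\omega_0$ are permuted by twisting. Since $\omega_0$ is semisimple and multiplicity free, $\omega_0\otimes\xi'\simeq\omega_0$.

For the compact pair the moment map is proper, so $\omega_0$ is admissible by Lemma \ref{kir}. Each $S^{\Gamma_j}$ is then fixed by a small congruence subgroup of the metaplectic group. It follows that the character of $\omega_0$ is given by \eqref{char} on the dense set where $g-1$ is invertible. It does not vanish there, so $\xi'$ is trivial on $U(V_0)\times U(W_0)$. The characters of an isotropic unitary group factor through the determinant, so $\xi'=1$.
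\end{proof}

Together with Lemma \ref{eps}, these two propositions prove Theorem \ref{A}\,a).

\section{Descent and Brauer classes}

\subsection{} Let $\xi^\flat$ be trivial if $p\neq2$, and the $2$-primary part of $\xi$ if $p=2$. Then $\xi/\xi^\flat$ takes values in $k_\rho$, and the character field $k$ of $\omega\otimes\xi^\flat$ lies in $k_\rho\cap L$. So we may and do assume from now on that $\xi=\xi^\flat$ and $k_\rho=k\subseteq L$.

Let $Z_0$ be the product of the pro-$2$ part of $\mathcal O_Z^\times$ and the prime-to-$2$ part of $\Delta$. Every element of $\Delta\cap NZ^\times$ is a norm from $Z_0$. The group
$$\mathcal R=\{r\in\mathcal M\mid\bar r\in Z_0,\ \sigma_r\in\Aut(\C/k)\}$$
therefore surjects onto $\Aut(\C/k)$, and it commutes with $\rho$. The kernel $A$ of this surjection is the preimage of the pro-$2$ part of $Z^1$. It is central in $\tU(V)$ and in $\tU(W)$.

Write $S=\bigoplus S_\chi$, where $A$ acts on $S_\chi$ through $\omega$ by the character $\chi$. The group $\mathcal R$ permutes the summands. The stabiliser of $S_\chi$ corresponds to the field $k_\chi=k(\chi\xi_1)$.

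Suppose $k$ is real. Then we fix $J\in\mathcal R$ above complex conjugation and put $z_0=\bar J$. So $Nz_0=-1$, and $J^2\in A$ lies above $z_0^2$. The element $z_0^2$ is not a square in $Z^1$. If $k_\chi$ is real, then $J^2$ acts on $S_\chi$ by a sign that does not depend on the choice of $J$.

\begin{defi}\label{odd}
We call $\chi$, and the quotients of $S_\chi$, \emph{odd} if $k_\chi$ is real and $\chi(J^2)=-1$.
\end{defi}

If $\mathbb X$ and $\mathbb Y$ are $Z$-stable, then $J^2f=f(z_0^{-2}\,\cdot)$. So when $Z=F$ and $k$ is real, the odd part consists of the odd functions. If $k$ is not real, then it splits $B_p$, being an imaginary subfield of $L$.

\subsection{} Choose lifts $r_\sigma=\tilde g_{\kappa(\sigma)}\sigma\in\mathcal R$, where $\tilde g_a\in\Mp(\W)$ depends continuously on $a$ and $\tilde g_1=1$. The formula $\chi(r_\sigma r_{\sigma'}r_{\sigma\sigma'}^{-1})$ defines a continuous cocycle of $\Gal(Lk_\chi/k_\chi)$. Let $\beta_\chi\in\Br(k_\chi)$ be its class.

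\begin{prop}\label{beta}
We have $\beta_\chi=[B_p]$ if $\chi$ is odd, and $\beta_\chi=0$ otherwise.
\end{prop}
\begin{proof}
The values of the cocycle are roots of unity, and $Lk_\chi/k_\chi$ is unramified at the finite places not above $p$. So $\beta_\chi$ vanishes at those places. The field $k_\chi$ is abelian. If it is real, $\beta_\chi$ is non-trivial at a real place exactly when $\chi(J^2)=-1$. If $k_\chi\subseteq L$, there is only one place above $p$, and the reciprocity law finishes the proof.

Otherwise $p\neq2$ and $\chi$ has order $2^j\geq4$. The lifts of $-1$ have order $2$, so $A$ has the same exponent as its cyclic image in $Z^1$. Hence $Z$ is the unramified quadratic extension and $2^j\mid q+1$. It follows that $2^j\mid p+1$ and $k_\chi=\Q(\zeta_{2^j})$. Here $\Delta$ is the product of $\{\pm1\}$ and a group of odd pro-order. So $\beta_\chi$ is the class of a quaternion algebra $(-p,\zeta)$ with $\zeta^{2^j}=1$. The residue fields above $p$ are $\mathbb F_{p^2}$, in which $\zeta$ is a square. Thus $\beta_\chi=0$.
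\end{proof}

Let $K\supseteq k_\chi$. A subspace of $S_\chi$ that is stable under the $r_\sigma$ for $\sigma\in\Aut(\C/K)$ is defined over $\bar K$. So \S\ref{desc} applies, with class $\beta_\chi$, to all subquotients formed from such subspaces.

\begin{cor}\label{sum}
Let $K\supseteq k$. Suppose $S=\bigoplus S_i$, where each subrepresentation $S_i$ lies in some $S_\chi$. Suppose $\Aut(\C/K)$ permutes the $S_i$ through the $r_\sigma$, with stabilisers $\Aut(\C/K_i)$ for finite extensions $K_i/K$. If each $S_i$ is realisable over $K_i$, then $\rho$ is realisable over $K$. The condition on $S_i$ holds if $\chi$ is not odd or if $K_i$ splits $B_p$.
\end{cor}
\begin{proof}
A $K_i$-form of $S_i$, viewed over $K$, is a $K$-form of the sum over the orbit of $S_i$. The last assertion follows from Proposition \ref{beta}.
\end{proof}

We call $K_i$ the \emph{field} of $S_i$. Taking the $S_\chi$ as summands proves Theorem \ref{A}\,b). It also proves c) when $k$ is not real.

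\begin{proof}[Proof of Theorem \ref{B}]
For $\sigma\in\Aut(\C/k)$, the representation ${}^\sigma\tau$ is again a quotient of $\rho$. By (H), $\sigma$ fixes $\pi_1$ if and only if it fixes $\pi_2$. So $k(\pi_1)=k(\pi_2)$. If $\sigma$ fixes this field, multiplicity one shows that $r_\sigma$ preserves the kernel of $S_\chi\to\tau$. Hence $[\pi_1]+[\pi_2]=[\tau]=\pm\beta_\chi$.
\end{proof}

\emph{For the rest of the paper $k$ is real.} In particular $-1$ is a square in $F$ when $Z=F$.

\section{The exceptional pairs}

\subsection{} Let $V$ be the quadratic hyperbolic plane. Then $O(V)=F^\times\rtimes\mathbb Z/2$ acts linearly on $S$, and we may take $\xi=1$. Let $\zeta\in F^\times$ have order $n\geq4$. The element $[\zeta]+[\zeta^{-1}]$ is central in $\Q[O(V)]$. Its eigenspaces on odd functions have field $K(\zeta_n+\zeta_n^{-1})$. By Corollary \ref{sum}, the condition in the table is sufficient.

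Conversely, choose a smooth character $\nu$ of $F^\times$ of order $n$ that is faithful on $\langle\zeta\rangle$. The representation of $O(V)$ induced from $\nu$ is irreducible and odd, with character field $\Q(\zeta_n+\zeta_n^{-1})$. It has a vector fixed by a reflection, so it is a quotient of some $\Cc(O_t)$ and occurs in $\omega$. By Lemma \ref{quot} and Theorem \ref{B}, the condition is necessary.

\subsection{} For $U(1)\times U(1)$, the space $S$ is a multiplicity-free sum of lines, by (H). Each line is realisable over its field, so $\rho$ is realisable over $k$.

\begin{prop}
Let $p\neq2$ and $D\neq F$. If $V$ is a line and $W$ is anisotropic, then $\rho$ is realisable over $k$.
\end{prop}
\begin{proof}
The cover splits over $U(V)=G^+\rtimes C$. Here $G^+$ is a pro-$p$ group, and $C$ is cyclic of order $q+1$ or $2$. We apply Corollary \ref{sum} to the isotypic components of $S$ for the irreducible representations $\pi$ of $U(V)$.

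If $\pi$ is non-trivial on $G^+$, then $\Q(\pi)$ contains $\zeta_p$, so it splits $B_p$. This is clear for $D=E$. In the quaternionic case, restrict $\pi$ to the last congruence subgroup that acts non-trivially. We get a single orbit of characters of order $p$ under $C/\{\pm1\}$. Since $q\equiv1\bmod4$, the order $(q+1)/2$ of this group is prime to $p-1$. So no non-trivial element of $\mathbb F_p^\times$ preserves the orbit.

If $\pi$ is a character of $C$ of order $m>2$, then $p$ has even order modulo $m$, because $q\equiv-1\bmod m$. So $\Q(\zeta_m)$ splits $B_p$. It now suffices to prove that $S^{G^+}$ is multiplicity free under $C$, for then the remaining components are lines.

Write $\W=W$ with symplectic form $\tr b$, where $b$ is skew-hermitian. Let $\mathfrak p_D^e$ be the conductor of $\psi\circ\tr$. An orthogonal basis shows that
$$\Lambda=\{w\mid b(w,w)\in\mathfrak p_D^e\}\quad\text{has dual}\quad\Lambda^\perp=\{w\mid b(w,w)\in\mathfrak p_D^{e-1}\}.$$
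The quotient $\Lambda^\perp/\Lambda$ carries an anisotropic form whose trace is symplectic. It is therefore zero or a line over $\mathbb F_{q^2}$. So $S^\Lambda$ is a line, or a twist of the Weil representation of the non-split torus of $SL_2(\mathbb F_q)$, which is multiplicity free \cite{Ge}. The group $G^+$ acts on $S^\Lambda$ by a character. This character is real because $J$ preserves $S^\Lambda$, so it is trivial.

We have $S=\bigoplus h(w)S^\Lambda$, over $w\in\W/\Lambda^\perp$, and $G^+$ permutes the summands. Suppose $b(w,w)$ has valuation $e-j$ with $j\geq2$. Choose $X=-\bar X\in\mathfrak p_D^{j-1}$ with $\psi(\frac12\tr(Xb(w,w)))\neq1$. Then $g=\sqrt{1+X^2}+X$ lies in $G^+$, and $gw-w\in\Lambda$. It acts on $h(w)S^\Lambda$ by the scalar $\psi(\pm\frac12\langle gw,w\rangle)\neq1$. Hence $S^{G^+}=S^\Lambda$.
\end{proof}

\subsection{} There remain the unitary planes.

\begin{prop}\label{u2}
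If $V$ and $W$ are unitary planes, both isotropic or both anisotropic, then $\rho$ is realisable over $k$.
\end{prop}
\begin{proof}
Here $\epsilon_a=1$, so we may take $\xi=1$. We use the splittings (S), and treat separately the cuspidal and non-cuspidal parts of $S$ for $U(V)$.

\emph{The cuspidal part.} By (K), this is a direct sum of irreducible representations $\tau=\pi_1\otimes\pi_2$. We may assume that $W$ is $V$ with its form scaled by $\delta$. There is a quaternion $F$-algebra $B$ such that
$$\W=\End_E(V)=B\otimes_FE,\qquad U(V)=\{(b,z)\in B^\times\times E^\times\mid Nb\,Nz=1\}/F^\times.$$
The subspaces $B$ and $\delta B$ are Lagrangian, so we can take $S=\Cc(B)$. Choose $x\in B^\times$ at which some function in $\tau$ is non-zero. The elements $(g,xgx^{-1})$ preserve both Lagrangians, have determinant one on $B$, and fix $x$. So they act linearly up to a quadratic character $\nu$. Evaluation at $x$ now gives $\pi_2\circ\mathrm{Ad}(x)\simeq\pi_1^\vee\otimes\nu$. Hence $[\tau]=0$, and $\tau$ is realisable over its field.

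\emph{The non-cuspidal part.} Let $V=\HH$. The Weyl element $w$ acts on the Levi $E^\times$ by $x\mapsto\bar x^{-1}$. The $w$-invariant elements of $\C[E^\times]$ act on the non-cuspidal part through the Bernstein centre \cite{Be}. Such an element commutes with $\mathcal R$ if it has rational coefficients and $|x|_E^{1/2}\in k$ on its support. This condition holds for units. It also holds for $x=\delta$, because $\Omega_d$ lies in the real field $k$ by \eqref{Om}. We need only consider an odd $\chi$, for which $[z_0^2]=-1$ on $S_\chi$.

Suppose $p\neq2$ and $E/F$ is unramified. Decompose according to the restriction $\{\nu,\nu^{-q}\}$ of the cuspidal support to the $2$-power roots of unity in $E$. Since $\chi$ is odd, $\nu^{q-1}$ has order $2$, and so $\nu^2\neq1$. The set $\{\nu,\nu^{-q}\}$ is thus moved by inversion and by the $q$-th power map. Its field is imaginary and has even local degree at $p$, so it splits $B_p$.

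In the other cases put $j=[z_0]$ and $t=[\delta]$. Then $w(j)=[-1]j$ and $w(t)=[-1]t^{-1}$. If $[-1]=1$ on $S_\chi$, then $p=2$. In this case $j$ is invariant with $j^2=-1$, and its eigenspaces have field $k(i)$, which splits $B_2$.

Finally, let $[-1]=-1$ on $S_\chi$. If $p=2$, put $k'=k$. If $p\neq2$, decompose under $[\zeta]+[\zeta^{-1}]$, with $\zeta\in F^\times$ of order $n$. The eigenspaces have field $k'=k(\zeta_n+\zeta_n^{-1})$, and this field has even local degrees at $p$ and at $2$. Indeed, at $p$, either $f$ is odd and $\sqrt p\in k$, or $f$ is even and $p\not\equiv\pm1\bmod n$. At $2$, either $n\geq8$ and $\sqrt2\in k'$, or $f$ is odd and $p\equiv5\bmod8$.

In both cases $B_p\simeq(-1,-1)$ over $k'$. After rescaling the $r_\sigma$, each summand therefore has a $k'(i)$-form with an antilinear automorphism $J'$ of square $-1$. The elements
$$u_1=\tfrac12(t-t^{-1}),\qquad u_2=\tfrac12j(t+t^{-1})$$
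are $w$-invariant on $S_\chi$ and satisfy $u_1^2+u_2^2=-1$. They preserve this form and commute with $J'$. So $(u_1+iu_2)J'$ is an antilinear involution, and it descends the summand to $k'$. Corollary \ref{sum} completes the proof.
\end{proof}

\section{Obstructed pairs}

\subsection{} We keep the field $k$ of the given pair, and consider also smaller pairs over the same $D$. The group $\Aut(\C/k)$ acts on irreducible representations by $\pi\mapsto{}^\sigma\pi\otimes\epsilon_{\kappa(\sigma)}$. This action permutes the quotients of $\omega$, and it corresponds to the usual action on the quotients of $\rho$.

\begin{defi}
We call $\pi$ \emph{rational} if it is fixed by this action, and \emph{quasi-rational} if its orbit is finite of odd size. A pair is \emph{obstructed} if $\omega$ has two quasi-rational irreducible quotients whose central characters take opposite values at a lift of $z_0^2$.
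\end{defi}

By (H), this can be checked on either member of the pair.

\begin{lem}\label{obs}
If the pair is obstructed, every field of realisation $K$ of $\rho$ splits $B_p$.
\end{lem}
\begin{proof}
A quasi-rational quotient has $k_\chi=k$, because $[k_\chi:k]$ is a power of $2$. So one of the two quotients is odd. Its orbit has odd size, so some conjugate $\tau$ has $[K(\tau):K]$ odd. By Lemma \ref{quot} and Theorem \ref{B}, $K(\tau)$ splits $B_p$. Hence so does $K$.
\end{proof}

It remains to show that the pairs in the last box of the table are obstructed. We call a quadratic character $\eta$ of $U(V)$ \emph{good} if $\eta(z_0^2)=-1$ and $\eta$ is trivial on the stabiliser of some anisotropic vector.

\begin{lem}\label{tower}
The following statements hold, and also with $V$ and $W$ exchanged.
\begin{enumerate}[\upshape a)]
\item If $(V,W)$ is obstructed, so is $(V,W\oplus\HH)$.
\item If $U(V)$ has a good character and $\omega_{V,W}$ has a quasi-rational quotient, then $(V,W\oplus\HH)$ is obstructed. Here $W=0$ is allowed.
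\item If $(\HH,W)$ is obstructed and \textup{(S)} applies to $U(\HH)$, then $(\HH,\HH^2)$ is obstructed.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\omega_{V,W\oplus\HH}=\omega_{V,W}\otimes\Cc(V)$ as representations of $\tU(V)$. The action on $\Cc(V)$ is linear, because the determinants over $F$ are unit squares. The characters $\epsilon_a$ of $U(V)$ do not change. The trivial character and all good characters are quotients of $\Cc(V)$, which gives a) and b). For c), restriction to a closed free orbit shows that every irreducible representation of $U(\HH)$ is a quotient of $\Cc(\HH^2)$.
\end{proof}

Suppose we know that $(\HH,W)$ is obstructed for all non-zero anisotropic $W$, in either order. Then c) and a) cover all pairs of split spaces, except the unitary and quaternionic pairs $(\HH,\HH)$ and the pairs containing $O(1,1)$. So below we may assume that one of the spaces is not split, provided we prove this fact along the way.

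\section{The obstruction when $p\neq2$}

\begin{prop}
Let $p\neq2$. If one space is not split and the other is isotropic, the pair is obstructed.
\end{prop}
\begin{proof}
The roles of the two spaces are symmetric in this proof. By Lemma \ref{tower}\,a), it suffices to treat $(V,W_0\oplus\HH)$, where $V\neq0$ and $W_0$ are anisotropic. We check the hypotheses of Lemma \ref{tower}\,b).

Choose a small $\mathcal O_Z$-lattice $\Lambda\subset V\otimes W_0$ that is stable under the compact pair. The space $S^\Lambda$ is stable under $\mathcal R$, and its dimension is a power of $p$. As this dimension is odd, $S^\Lambda$ has a quasi-rational constituent.

The sets $\{v\mid\langle v,v\rangle\in\mathfrak p_D^j\}$ are $U(V)$-stable lattices in $V$. A non-zero successive quotient $\bar V$ is an anisotropic space over the residue field of $D$. It is therefore a unitary line or a quadratic space of dimension at most $2$.

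In the first case, $z_0^2$ maps to a non-square in the cyclic group $U(\bar V)$. The quadratic character of this group is then good. In the second case, $-1$ is a square in $F$ and $z_0^2=-1$. If $\bar V$ is a line, its sign character is good. If it is a plane, the two reflections in an orthogonal basis have different spinor norms. So there is a character that is trivial on one of them and non-trivial on the other, and this character is good.
\end{proof}

The remaining non-split pairs are compact. This proves Theorem \ref{A}\,c) for $p\neq2$.

\section{The obstruction when $p=2$}

Here $F$ has characteristic zero, so (C) is available. When one space is $\HH$, the trivial character of the other group always occurs, and $Z^1$ acts linearly through both groups. It then suffices to find one rational quotient on which $z_0^2$ acts by $-1$.

\subsection{} Let $D=F$. We show that $(V,\HH)$ is obstructed for every anisotropic $(V,Q)\neq0$. Write $V=Fv\perp V'$.

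If $V'=0$, the determinant is good. If $\dim V'$ is $1$ or $2$, there are a quadratic character $\alpha$ and an element $c\in F^\times$ such that $\alpha(Q(u)/c)$ is $1$ for all non-zero $u\in V'$ and $-1$ for $u=v$. This uses anisotropy and the fact that $-1$ is a square. The character sending the reflection in $u$ to $\alpha(Q(u)/c)$ is then good.

The lift of a good character of a plane is a rational cuspidal representation of $SL_2(F)$ on which $-1$ acts by $-1$. It does not occur with $0$. It does not occur with $\HH$ either, since $\Cc(F^2)$ has no cuspidal quotient. By (C), it occurs with the anisotropic space of dimension $4$.

\subsection{} Let $D=E$, and suppose one dimension is odd. By symmetry and Lemma \ref{tower}\,a), we may assume that $V$ is a line and $\dim W\geq2$.

The restriction of $\xi_1$ to $\tU(V)$ is a rational character, so $\xi_1^2=\epsilon_{-1}$. Also $\epsilon_{-1}(-1)=(-1,-1)_F^{\dim W}$ is the square of a lift of $-1$. So either $\xi_1$ is genuine, or the cover of $E^1$ splits. In both cases there is a genuine rational character.

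The group $E^1$ has at least four quadratic characters. Twisting by them gives at least two genuine rational characters with each of the two values at $z_0^2$. If $W$ is isotropic, all genuine characters occur, because of the factor $\Cc(E)$ in $S$. If $W$ is an anisotropic plane, all but one occur, by (C). So the pair is obstructed.

\subsection{} For even-dimensional unitary spaces we need the following lemma.

\begin{lem}\label{gl2}
The unitary group $U(\HH)$ has an irreducible representation $\pi$ with $\Q(\pi)=\Q$ and $\pi(z_0^2)=-1$.
\end{lem}
\begin{proof}
Choose a quadratic field $F'=F(\sqrt{d'})\neq E$ such that $E$ or $F'$ is unramified. Since $|F^\times/F^{\times2}|\geq8$, there is a quadratic character $\alpha\neq\eta_E\eta_{F'}$ with
$$\alpha(d)=-1,\qquad\alpha(dd')=\eta_{F'}(-1).$$
Choose characters $\theta$ of $F'^\times$ and $\lambda$ of $E^\times$, of finite order, such that both send $x/\bar x$ to $\alpha(Nx)$, and $\lambda|_{F^\times}=\theta|_{F^\times}\eta_{F'}$. The second condition on $\alpha$ makes these requirements compatible at $-1$.

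Let $\tau(\theta)$ be the dihedral representation of $GL_2(F)$ attached to $\theta$. Its central character is $\lambda|_{F^\times}$. So $\tau(\theta)\otimes\lambda$ is a representation of $GU(\HH)=(GL_2(F)\times E^\times)/F^\times$. Let $\pi$ be its restriction to $U(\HH)$. The self-twists of $\tau(\theta)$ are generated by $\eta_{F'}$ and $\alpha$. They do not include $\eta_E$, because $\eta_E(d)=1$ and $\alpha\neq\eta_E\eta_{F'}$. Hence $\pi$ is irreducible. Since $z_0^2=z_0\delta/\overline{z_0\delta}$, we have $\pi(z_0^2)=\alpha(d)=-1$.

We have ${}^\sigma\tau(\theta)=\tau(\sigma\theta)\otimes\nu$, where $\nu$ is unramified of order at most $2$ \cite[\S35]{BH}. By the choice of $F'$, the character $\nu$ is a self-twist or is trivial on $U(\HH)$. Suppose $\sigma$ raises $\theta$ and $\lambda$ to the power $2j+1$. Put $\phi=\lambda|_{F^\times}\alpha$, so that $\lambda^2=\phi\circ N$ and $\theta^2=(\phi\eta_{F'})\circ N$. Apart from $\nu$, the effect of $\sigma$ is thus to twist by $\phi^j$ composed with the similitude factor. This twist is trivial on $U(\HH)$.
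\end{proof}

Let $V_0$ be the anisotropic unitary plane. The pair $(\HH,\HH)$ is not obstructed, by Proposition \ref{u2} and Lemma \ref{obs}. So $\pi$ occurs neither with $0$ nor with $\HH$. By (C) it occurs with $V_0$, and $(\HH,V_0)$ is obstructed.

In particular $U(V_0)$ has rational representations with each value at $z_0^2$. By (C), all its irreducible representations occur with $V_0\oplus\HH$, except for one character. We can avoid that character by twisting with a quadratic character of the determinant, which does not change the value at $z_0^2$. So $(V_0,V_0\oplus\HH)$ is obstructed. Lemma \ref{tower} now covers all non-exceptional unitary pairs.

\subsection{} Let $D$ be quaternionic. The Hilbert symbol is alternating on $F^\times/F^{\times2}$, and this group has order at least $16$. Let $\ell_e$ be the skew-hermitian line of discriminant $e$. Its isometry group is $E_e^1$, where $E_e=F(\sqrt e)$.

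Suppose first that $V$ is a line, so that $U(V)=D^1$, and that $\dim W\geq2$. Let $e$ be the discriminant of $W$. Choose independent square classes $d_1,d_2$ whose span does not contain $e$ if $e\neq1$. This can be done with either value of $(d_1,d_2)_F$.

Up to twist, $D^\times$ has a unique irreducible representation $\tau$ whose self-twists are generated by $(d_1,\cdot)_F$ and $(d_2,\cdot)_F$. Its restriction to $D^1$ is twice an irreducible representation $\tau_0$ \cite{LL}. By uniqueness, $\tau_0$ is rational, and it is non-trivial. The representation $\tau$ is the transfer of a dihedral representation as in Lemma \ref{gl2}, with $d'=d_1$ and $\alpha=(d_2,\cdot)_F$. This gives $\tau_0(-1)=(d_1,d_2)_F$.

If $\tau_0$ did not occur with $W$, then by (C) we would have $e\neq1$ and $\tau_0$ would occur with $\ell_e$. It would be an eigenspace of $E_e^1$, and hence would extend to the unitary group centralising $E_e^1$. So it would extend to $D^+=\{b\mid Nb\in NE_e^\times\}$. This is impossible, because $\tau|_{D^+}$ is irreducible of dimension $2\dim\tau_0$. Thus $(V,W)$ is obstructed, and Lemma \ref{tower}\,a) covers all odd values of $\dim V$.

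It remains to treat $V=\HH$ and $W\neq0$ anisotropic.

If $W=\ell_e$, then $-1$ is not a square in $E_e^1$, so there is a good character.

If $\dim W=2$, with discriminant $e\neq1$, write $W=\ell_{e'}\perp\ell_{ee'}$ with $(e,e')_F=-1$. The spinor norm \cite{Wall} is given on the isometry group of a line by $x/\bar x\mapsto Nx$. Its composite with $(e',\cdot)_F$ is good.

Let $\dim W=3$. By (C), the trivial representation of $D^1$ does not occur with $W$. So it does not occur with some line $\ell$ in an orthogonal decomposition of $W$. Let $\pi$ be the lift to $U(\HH)$ of a good character of $U(\ell)$. It is rational and cuspidal, and $\pi(-1)=-1$. Like $\omega_{\HH,\ell}$, it has no non-zero vector fixed by the stabiliser $D^1$ of an anisotropic vector of $V$.

If $\pi$ occurred with the skew-hermitian hyperbolic plane, it would embed in $\Cc(V)$. Evaluation at a suitable anisotropic vector would then give such a fixed vector. So $\pi$ does not occur with that plane, and by (C) it occurs with $W$. This completes the proof of Theorem \ref{A}.

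\end{document}
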